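\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prob}{Problem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\begin{document}

\title{On a conjecture of Hor\'ak and Rosa}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thefootnote}{}
\footnote{2020 \emph{Mathematics Subject Classification}: 05B15, 05C35.}
\footnote{\emph{Key words and phrases}: maximal partial Latin square; spectrum; triangle-free leave.}
\renewcommand{\thefootnote}{\arabic{footnote}}
\setcounter{footnote}{0}

\begin{abstract}
Let $ML(n)$ be the set of sizes of the maximal partial Latin squares of order $n$. In 1993, Hor\'ak and Rosa found this set up to about $n/4$ undecided values, and conjectured that none of these values occurs. We prove their conjecture for all sufficiently large $n$. For such $n$, the set $ML(n)$ consists of the integers from $\lceil n^2/2\rceil$ to $n^2$, except $n^2-1$ and the numbers $\lceil n^2/2\rceil+k$ with $k$ odd and $k\le n-1$. In particular, it has exactly $n(n-1)/2$ elements.
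\end{abstract}

\section{Introduction}

A \emph{partial Latin square} of order $n$ is an $n\times n$ array in which each cell is empty or holds one of $n$ symbols, and no symbol is repeated in a row or in a column. Its \emph{size} is the number of filled cells. It is \emph{maximal} if no further cell can be filled. Let $ML(n)$ be the set of sizes of the maximal partial Latin squares of order $n$.

Every element of $ML(n)$ is at least $\lceil n^2/2\rceil$, by a covering bound of Kalbfleisch and Stanton \cite{KS}. In 1993, Hor\'ak and Rosa \cite{HR} showed that $ML(n)$ contains neither $n^2-1$ nor any number $\lceil n^2/2\rceil+k$ with $k$ odd and $k\le n/2$. Their constructions left open the sizes
$$\lceil n^2/2\rceil+k,\qquad k\text{ odd},\quad n/2<k\le n-1,$$
and they conjectured that these are impossible as well; see also the survey \cite{Rosa}. The corresponding problem for Latin cubes was studied by Britz, Cavenagh and S\o rensen \cite{BCS}.

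We prove the conjecture for all but finitely many orders.

\begin{thm}\label{thm1}
For all sufficiently large $n$,
$$ML(n)=\{t\in\mathbb Z : \lceil n^2/2\rceil\le t\le n^2,\ t\ne n^2-1\}\setminus\{\lceil n^2/2\rceil+k : k\text{ odd},\ k\le n-1\}.$$
\end{thm}

\begin{rem}
For large $n=2m$, the sizes begin with $2m^2,2m^2+2,\ldots,2m^2+2m$, and the first odd size is $2m^2+2m+1$.
\end{rem}

\begin{cor}\label{cor1}
For all sufficiently large $n$, the maximal partial Latin squares of order $n$ have exactly $n(n-1)/2$ different sizes.
\end{cor}

The proof is effective, but we have not computed the threshold for $n$, and the method does not reach small orders. So the following remains.

\begin{prob}
Decide the conjecture of Hor\'ak and Rosa for the finitely many orders not covered by Theorem \ref{thm1}.
\end{prob}

We regard the rows, columns and symbols as three disjoint sets $R,C,S$ of $n$ \emph{points} each. A partial Latin square is then a set of triples in $R\times C\times S$ which covers each pair of points at most once. Its \emph{leave} is the digraph whose arcs are the uncovered pairs $r\to c$, $c\to s$ and $s\to r$, where $r\in R$, $c\in C$, $s\in S$. If there are $e$ empty cells, then the leave has $e$ arcs of each of these three kinds. Every point $y$ has the same indegree and outdegree, denoted by $d(y)$. The square is maximal if and only if its leave has no triangle.

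The proof of Theorem \ref{thm1} has three steps.

(1) If the leave is bipartite, then it splits into directed cycles of even length, so $e$ is even. If $e>(n-1)^2/2$, a stability argument colours the points with two colours so that the number $B$ of monochromatic arcs is $O(\sqrt n)$. Moreover, the numbers of rows, columns and symbols of a given colour differ by at most one.

(2) We express $e$ exactly in terms of $B$ and the number of monochromatic triples of the square. Each monochromatic arc forces many other pairs to be covered. Comparing these counts, we find that $B=0$ or $B=6$. Here we use the triples of the square, and not only the degrees of its leave.

(3) All sizes which are not excluded are obtained from two Latin squares by prolonging one cell at a time. The existence of these sizes goes back to \cite{HR}; we include a short construction to make the paper self-contained.

The first two steps give the following result, from which Theorem \ref{thm1} will be deduced.

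\begin{thm}\label{thm2}
Let $n$ be sufficiently large. If a maximal partial Latin square of order $n$ has $e>(n-1)^2/2$ empty cells, then its leave is bipartite or
$$e=\lfloor (n-1)^2/2\rfloor+2.$$
\end{thm}

The second alternative cannot be omitted (see Section \ref{final}).

\section{Preliminary Lemmas}

All implied constants are absolute. In Lemmas \ref{lem1}--\ref{lem3}, $P$ is a maximal partial Latin square of order $n$ with $e$ empty cells, and arcs are those of its leave. A \emph{colouring} gives each point the colour $0$ or $1$. An arc is \emph{bad} if its ends have the same colour, and \emph{good} otherwise. The first lemma uses the standard device of reading off a cut from the neighbourhood of one well-chosen vertex (compare \cite{LM}).

\begin{lem}\label{lem1}
We have $e\le n^2/2$. If $e>(n-1)^2/2$, then some colouring has at most $15n$ bad arcs.
\end{lem}

\begin{proof}
Call an element of $R\times C\times S$ \emph{odd} if it spans an odd number of arcs. As there is no triangle, it then spans exactly one. An arc $y\to y'$ lies in exactly $n-d(y)-d(y')$ odd elements. By Cauchy's inequality, the number $N$ of odd elements satisfies
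$$0\le N=3ne-2\sum_y d(y)^2\le 3ne-\frac{6e^2}{n}=\frac{6e}{n}\Big(\frac{n^2}{2}-e\Big).$$
So $e\le n^2/2$. If $e>(n-1)^2/2$, then also $N\le 3n^2$.

Let $N(r)$ count the odd elements containing the row $r$, and choose $r_0$ with $N(r_0)\le 3n$. Give a column or symbol the colour $1$ if it is adjacent to $r_0$, and the colour $0$ otherwise. If $c\to s$ is bad, then $(r_0,c,s)$ is odd. Hence at most $3n$ arcs from $C$ to $S$ are bad.

Let $r$ be a row. Suppose that $x$ columns and $x'$ symbols are adjacent to exactly one of $r,r_0$, and put $X=x+x'$. Counting the pairs $(c,s)$ for which exactly one of $(r,c,s)$ and $(r_0,c,s)$ is odd, we get
$$N(r)+N(r_0)\ge x(n-x')+x'(n-x)\ge \frac{X(2n-X)}2\ge\frac n2\min\{X,2n-X\}.$$
The row $r$ lies on at most $X$ bad arcs if it is coloured $0$, and on at most $2n-X$ if it is coloured $1$. Take the better colour for each row. Then at most $(2/n)(N+nN(r_0))\le 12n$ bad arcs meet $R$.
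\end{proof}

Given a colouring, write
$$R=V_0\cup V_3,\qquad C=V_1\cup V_4,\qquad S=V_2\cup V_5,$$
where the points of $V_i$ have colour $i \bmod 2$. Indices are taken modulo $6$. Put $a_i=|V_i|$, so that $a_i+a_{i+3}=n$. Good arcs go from $V_i$ to $V_{i+1}$. A pair in $V_i\times V_{i+1}$ which is not an arc is called a \emph{gap}. A pair in $V_{i+1}\times V_{i-1}$ is said to have \emph{type} $i$. Let $b_i$ be the number of bad arcs of type $i$, and let $B=b_0+\cdots+b_5$. We write $g^+(y)$, $b^+(y)$, $m^+(y)$ for the numbers of good arcs, bad arcs and gaps which start at $y$, and $g^-(y)$, $b^-(y)$, $m^-(y)$ for the numbers of those which end at $y$.

A triple of $P$ is \emph{pure} if its points have one colour, and \emph{mixed} otherwise. A mixed triple has its points in $V_{i-1},V_i,V_{i+1}$ for a unique $i$. Its point in $V_i$ is its \emph{centre}, and the other two points form its \emph{base}. Every gap lies in exactly one mixed triple. A pair of type $i$ is \emph{open} if it lies in no pure triple. Thus an open pair of type $i$ is either a bad arc or the base of exactly one mixed triple, whose centre is in $V_i$.

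Let $p(y)$ be the number of pure triples containing $y$, and let $v(y)$ be the number of mixed triples with centre $y$. Let $h_i$ be the number of pure triples of colour $i\bmod 2$. For $y\in V_i$, put
$$\delta(y)=\min\{a_{i-2},a_{i+2}\}-p(y)\ge 0,\qquad \lambda(y)=\delta(y)+v(y).$$
For a set $Y$ of points, $\delta(Y)$ means $\sum_{y\in Y}\delta(y)$, and similarly for $p$, $v$ and $\lambda$.

We may permute the roles of $R,C,S$ and exchange the colours. So we are free to rotate the indices, or to replace $i$ by $-i$ and reverse all arcs. We call the last operation \emph{reflection}.

\begin{lem}\label{lem2}
The following hold for every colouring.

{\rm (a)} If $u\to w$ is a bad arc of type $i$ and $y\in V_i$, then $(w,y)$ or $(y,u)$ is a gap. In particular,
$$m^-(u)+m^+(w)\ge a_i,\qquad m^-(u)\ge g^+(w),\qquad m^+(w)\ge g^-(u).$$

{\rm (b)} For $y\in V_i$,
$$m^+(y)=v(y)+a_{i+2}-p(y)-b^-(y),\qquad m^-(y)=v(y)+a_{i-2}-p(y)-b^+(y).$$

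{\rm (c)} We have $p(V_i)=h_i$, $\ v(V_i)=a_{i-1}a_{i+1}-h_{i+1}-b_i$, and
$$n^2-e=\sum_{i=0}^5a_{i-1}a_{i+1}-2(h_0+h_1)-B.$$
\end{lem}

\begin{proof}
Part (a) says that $u,w,y$ do not form a triangle.

The gaps which start at $y\in V_i$ correspond to the mixed triples through $y$ whose centre is $y$ or lies in $V_{i+1}$. Those with centre in $V_{i+1}$ correspond to the open pairs in $V_{i+2}\times\{y\}$ which are not arcs. This gives the first formula of (b), and reflection gives the second.

The first formula of (c) is clear, and the second counts the open pairs of type $i$ which are not arcs. The third follows from $n^2-e=h_0+h_1+\sum_i v(V_i)$.
\end{proof}

Call a colouring \emph{optimal} if $B$ is as small as possible.

\begin{lem}\label{lem3}
Let $n$ be sufficiently large and $e>(n-1)^2/2$. Every optimal colouring has the following properties.

{\rm (a)} For each point $y$ we have $g^+(y)-b^-(y)=g^-(y)-b^+(y)\ge 0$. If this number is $0$, then changing the colour of $y$ gives another optimal colouring.

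{\rm (b)} $B=O(\sqrt n)$, and $a_i=n/2+O(\sqrt n)$ for all $i$.

{\rm (c)} Any two of $a_0,a_2,a_4$ differ by at most $1$.
\end{lem}

\begin{proof}
The equality in (a) holds because $g^+(y)+b^+(y)=g^-(y)+b^-(y)$. Changing the colour of $y$ increases $B$ by twice the common value. This proves (a).

Let $g_i$ be the number of arcs from $V_i$ to $V_{i+1}$. As many arcs enter $V_i$ as leave it, so $|g_i-g_{i-1}|\le B$. Since $\sum_i g_i=3e-B$, we obtain
\begin{equation}\label{gi}
a_ia_{i+1}\ge g_i=e/2+O(B).
\end{equation}
By Lemma \ref{lem1}, $g_i=n^2/4+O(n)$. So both $a_ia_{i+1}$ and $(n-a_i)(n-a_{i+1})$ are at least $n^2/4-O(n)$. It follows that $a_i+a_{i+1}=n+O(1)$, and then that $(a_i-a_{i+1})^2=O(n)$. Hence $a_i=n/2+O(\sqrt n)$, and the total number of gaps is $O(n)$.

By Lemma \ref{lem2}(a), every bad arc has an end which lies in at least $n/5$ gaps. There are only $O(1)$ such points. For any point $y$, a bad arc $y\to w$ and a good arc $y'\to y$ give a gap $(w,y')$. By (a), therefore,
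$$b^+(y)^2\le b^+(y)g^-(y)=O(n),$$
and likewise $b^-(y)^2=O(n)$. Thus $B=O(\sqrt n)$, and (b) is proved.

Now (\ref{gi}) gives $(a_i+a_{i+1})^2\ge (n-1)^2-O(\sqrt n)$, so $a_i+a_{i+1}\ge n-1$. This means that $a_i\ge a_{i+4}-1$ for every $i$. The even values of $i$ give $a_0\ge a_4-1$, $a_2\ge a_0-1$ and $a_4\ge a_2-1$. The odd values give the same inequalities with the two indices exchanged. This proves (c).
\end{proof}

The last lemma uses the classical operation of prolongation (see \cite{DK}). To \emph{prolong} a triple $(r,c,s)$ by $(r',c',s')$ is to replace it by the three triples
$$(r',c,s),\qquad (r,c',s),\qquad (r,c,s').$$
This increases the size by $2$, and the three pairs of $(r,c,s)$ remain covered.

\begin{lem}\label{lem4}
Let $n\ge 14$. Suppose that $e$ is even and $0\le e\le n^2/2$, or that $e$ is odd and $3\le e<(n-1)^2/2$. Then some maximal partial Latin square of order $n$ has exactly $e$ empty cells.
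\end{lem}

\begin{proof}
Put $a=\lceil n/2\rceil$ and $a'=\lfloor n/2\rfloor$. Then
$$2aa'=\lfloor n^2/2\rfloor,\qquad 2a'(a-1)=\lfloor (n-1)^2/2\rfloor.$$
A pair of orthogonal Latin squares exists for every order greater than $6$ \cite{BSP}. So some Latin square $A$ of order $a$ has pairwise disjoint transversals $T_1,\ldots,T_{a'}$. Here a transversal is a set of triples of $A$ containing each point of $A$ exactly once. Let $A'$ be a Latin square of order $a'$ on new points $r_i,c_i,s_i$ $(1\le i\le a')$. Colour the points of $A$ with $0$ and those of $A'$ with $1$.

Start from $A\cup A'$, and choose any $f$ triples in $T_1\cup\cdots\cup T_{a'}$. Prolong each chosen triple of $T_i$ by $(r_i,c_i,s_i)$. No pair is covered twice, and there is no bad arc. So we get a maximal partial Latin square with $2aa'-2f$ empty cells, for any $0\le f\le aa'$. This settles the even values.

For the odd values, take $(u,w,z)\in T_1$. Let $(u',w,z')$ be the triple of $T_2$ in the column $w$, and let $\tau$ be the triple of $T_1$ in the row $u'$. Note that $u'\ne u$. Make the following changes to $A\cup A'$.
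\begin{itemize}
\item Replace $(u,w,z)$ by the two triples $(r_1,w,z)$ and $(u,c_1,z)$.
\item Prolong $(u',w,z')$ by $(r_2,c_2,s_1)$.
\item For $2\le i\le a'$, prolong the triple of $T_i$ in the row $u$ by $(r_i,c_i,s_i)$.
\item Keep $\tau$, and prolong any of the other triples of each $T_i$ by $(r_i,c_i,s_i)$.
\end{itemize}
The pairs $\{w,s_1\}$ and $\{u',s_1\}$ are used only in the second change, so again no pair is covered twice. The only bad arc is $u\to w$. It lies in no triangle, since $s_1$ occurs in the column $w$ and $s_2,\ldots,s_{a'}$ occur in the row $u$. Hence the square is maximal. The number $f$ of prolonged triples can be any integer from $a'$ to $aa'-2$, and there are $2aa'-2f-1$ empty cells. These are all the odd numbers from $3$ to $\lfloor (n-1)^2/2\rfloor-1$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Fix an optimal colouring. If some optimal colouring has $a_0=a_2=a_4$, we choose one with this property. We may assume that $B>0$, since otherwise the leave is bipartite.

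\medskip
\noindent{\bf Case 1:} $a_0=a_2=a_4$.
\medskip

Put $a=a_0$, $a'=n-a$ and
$$\ell_0=a^2-h_0,\qquad \ell_1=a'^2-h_1,\qquad \ell=\ell_0+\ell_1.$$
There are $\ell_0$ open pairs of each odd type and $\ell_1$ of each even type. A point $y\in V_i$ lies in $\delta(y)$ open pairs of each of the types $i-1$ and $i+1$. By Lemma \ref{lem2},
\begin{equation}\label{c1}
\lambda(y)=m^+(y)+b^-(y)=m^-(y)+b^+(y),\qquad \lambda(V_i)=\ell-b_i,\qquad e=2aa'-2\ell+B.
\end{equation}

Let $i$ be an index with $b_i>0$. By Lemma \ref{lem2}(a), $\lambda(y)\ge1$ for all $y\in V_i$. Put
$$W_i=\sum_{y\in V_i}(\lambda(y)-1)=\ell-b_i-a_i.$$
Then
\begin{equation}\label{e1}
e=2a_i(n-1-a_i)+B-2(b_i+W_i).
\end{equation}
Since $2a_i(n-1-a_i)\le (n-1)^2/2<e$, it follows that
\begin{equation}\label{W}
2(b_i+W_i)\le B-1.
\end{equation}
In particular, $W_i=O(\sqrt n)$. We also need the following fact.

\medskip
$(*)$ \emph{If $u\to w$ is a bad arc of type $i$, then at most $W_i$ bases of type $i$ are disjoint from $\{u,w\}$.}
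\medskip

Indeed, by Lemma \ref{lem2}(a), each $y\in V_i$ lies in a mixed triple together with $u$ or $w$. If $y$ is its centre, then its base meets $\{u,w\}$. If not, then $\delta(y)\ge 1$. In either case, at most $\lambda(y)-1$ triples with centre $y$ have a base disjoint from $\{u,w\}$. Summing over $y$ proves $(*)$.

We still suppose that $b_i>0$. If $y\in V_i$ is the tail of a bad arc $y\to y'$, then Lemmas \ref{lem2}(a) and \ref{lem3}(a) give $m^-(y)\ge g^+(y')\ge b^-(y')\ge1$. So $\lambda(y)-1\ge b^+(y)$ for every $y\in V_i$, and hence $W_i\ge b_{i-1}$. By reflection, $W_i\ge b_{i+1}$. Now (\ref{W}) shows that
$$b_i+b_{i+1}<B/2\qquad\text{for every } i,$$
the inequality being trivial when both terms vanish. If two consecutive or two opposite terms of the cycle $b_0,\ldots,b_5$ vanished, then the other four would form two consecutive pairs with total $B$, which is impossible. So all indices $i$ with $b_i=0$ have the same parity. After a rotation, we have
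$$b_1,\ b_3,\ b_5>0.$$

Next we show that $b_0=b_2=b_4=0$. Suppose, say, that $b_0>0$. By (\ref{W}), $\delta(y)\le\lambda(y)=O(\sqrt n)$ for all $y\in V_5\cup V_0\cup V_1$. A bad arc of type $0$ has its ends in $V_1$ and $V_5$, so $(*)$ gives $\ell_1=O(\sqrt n)$. Applying $(*)$ to bad arcs of types $1$ and $5$, we find $z\in V_2$ and $w\in V_4$ with
$$\delta(z)\ge \ell_0-O(\sqrt n),\qquad \delta(w)\ge\ell_0-O(\sqrt n).$$
Counting the open pairs of type $3$ gives $\delta(z)+\delta(w)-1\le \ell_0$. Hence $\ell_0=O(\sqrt n)$, and so $\ell=O(\sqrt n)$. This contradicts $\ell=a_0+b_0+W_0\ge a_0$.

Thus $B=b_1+b_3+b_5$, and
\begin{equation}\label{same}
b_1+W_1=b_3+W_3=b_5+W_5=\ell-a'.
\end{equation}
Let $b_i$ be any largest one of $b_1,b_3,b_5$. By (\ref{W}), $W_i\le (b_i-1)/2$. Let $j$ be the greatest number of bad arcs of type $i$ at one point. Since $W_i<a'$, some $y\in V_i$ has $\lambda(y)=1$, and so lies in at most two gaps. By Lemma \ref{lem2}(a), the other ends of these gaps meet all bad arcs of type $i$. Therefore $b_i\le 2j$. On the other hand, a point on $j$ bad arcs of type $i$ has at least $j$ neighbours in $V_i$, by Lemma \ref{lem3}(a). Each of these neighbours $y$ has $\lambda(y)\ge j$, by Lemma \ref{lem2}(a) and (\ref{c1}). Hence
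$$j(j-1)\le W_i\le \frac{b_i-1}2\le j-\frac12.$$
So $j=1$, $b_i\le2$ and $W_i=0$. By (\ref{W}), $B\ge 2b_i+1$. Up to rotation, three possibilities remain for $(b_1,b_3,b_5)$.

\medskip
(i) $(b_1,b_3,b_5)=(1,1,1)$. By (\ref{same}), $W_1=W_3=W_5=0$. By $(*)$, each bad arc $u\to w$ meets all open pairs of its type. Hence $\delta(u)+\delta(w)=\ell_0+1$, and every other point in the sets $V_i$ containing $u$ and $w$ has $\delta\le1$. In particular, $u$ and $w$ maximize $\delta$ on these sets. Writing $M_i$ for the maximum of $\delta$ on $V_i$, we get
$$M_0+M_2=M_2+M_4=M_4+M_0=\ell_0+1.$$
So $M_0=M_2=M_4=(\ell_0+1)/2$. Each of these maxima is attained at only one point. This is clear if $\ell_0=1$, and otherwise it holds because the maxima exceed $1$. Thus the three bad arcs form a triangle, a contradiction.

\medskip
(ii) $(b_1,b_3,b_5)=(2,1,2)$. By (\ref{same}), $W_1=W_5=0$ and $W_3=1$. As $j=1$, the bad arcs of type $1$ are disjoint, say $z_1\to u_1$ and $z_2\to u_2$. Each $y\in V_1$ lies in exactly one gap with $V_0$ and one with $V_2$. By Lemma \ref{lem2}(a), their other ends are $z_1,u_2$ or $z_2,u_1$. Hence, by (\ref{c1}), $\lambda$ vanishes on the other points of $V_0\cup V_2$, and
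$$\lambda(z_1)+\lambda(u_1)=\lambda(z_2)+\lambda(u_2)=\lambda(z_1)+\lambda(z_2)=a'+2.$$
The ends of a bad arc have $\lambda\ge1$. So the two disjoint bad arcs of type $5$ have the form $u_1\to w_1$ and $u_2\to w_2$. The same argument shows that $\lambda$ vanishes on the other points of $V_4$, and that
$$\lambda(u_1)+\lambda(w_1)=\lambda(u_2)+\lambda(w_2)=a'+2.$$
The bad arc of type $3$ goes from $\{w_1,w_2\}$ to $\{z_1,z_2\}$ and does not close a triangle. So we may assume that it is $w_1\to z_2$. Since $\lambda(w_1)=\lambda(z_1)$, we obtain
$$m^-(w_1)+m^+(z_2)=\lambda(w_1)+\lambda(z_2)-2=a'.$$
By Lemma \ref{lem2}(a), every point of $V_3$ thus forms a gap with exactly one of $w_1,z_2$. But $W_3=1$, so some $y\in V_3$ has $m^+(y)=m^-(y)=2$. This point forms gaps with all of $w_1,w_2,z_1,z_2$, a contradiction.

\medskip
(iii) $(b_1,b_3,b_5)=(2,2,2)$. By (\ref{e1}), $e=2a'(n-1-a')+2$. So $e$ is even and
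$$\lfloor (n-1)^2/2\rfloor<e\le\lfloor (n-1)^2/2\rfloor+2.$$
As $\lfloor (n-1)^2/2\rfloor$ is even, we get $e=\lfloor (n-1)^2/2\rfloor+2$, as required.

\medskip
\noindent{\bf Case 2:} $a_0,a_2,a_4$ are not all equal.
\medskip

We show that this case is impossible. By Lemma \ref{lem3}(c), after a rotation we have
$$a_0=a+1,\quad a_2=a_4=a,\quad a_1=a_5=a',\quad a_3=a'-1,$$
where $a+a'=n$. This normalization is preserved by reflection. Put
$$\ell_0=a^2-h_0\ge0,\qquad \ell_1=a'(a'-1)-h_1\ge0,\qquad \ell=\ell_0+\ell_1.$$
By Lemma \ref{lem2}(c), $e=2a(a'-1)-2\ell+B$. Since $2a(a'-1)\le (n-1)^2/2$, we get
\begin{equation}\label{B}
B\ge 2\ell+1.
\end{equation}
In particular, $\ell=O(\sqrt n)$. Lemma \ref{lem2}(c) also gives the following values.
\begin{equation}\label{table}
\begin{array}{c|cccccc}
i&0&1&2&3&4&5\\ \hline
\delta(V_i)&a+\ell_0&\ell_1&\ell_0&\ell_1&\ell_0&\ell_1\\
v(V_i)&a'+\ell_1-b_0&a+\ell_0-b_1&\ell_1-b_2&\ell_0-b_3&\ell_1-b_4&a+\ell_0-b_5
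\end{array}
\end{equation}
By Lemma \ref{lem2}(b), $m^\pm(y)\le\lambda(y)+1$ for every point $y$. So every bad arc $u\to w$ of type $i$ satisfies
\begin{equation}\label{heavy}
\lambda(u)+\lambda(w)\ge a_i-2.
\end{equation}
By (\ref{table}), $\lambda=O(\sqrt n)$ on $V_2\cup V_3\cup V_4$. Hence $b_3=0$. Put
$$\alpha=b_1+b_2,\qquad \beta=b_4+b_5,$$
so that $B=b_0+\alpha+\beta$. By reflection, we may assume that $\alpha\ge\beta$.

Changing the colour of a point of $V_0$ would make $a_0=a_2=a_4$. By our choice of the colouring and Lemma \ref{lem3}(a), it follows that $g^+(u)\ge b^-(u)+1$ for all $u\in V_0$. So for a bad arc $z\to u$ of type $1$, Lemma \ref{lem2} gives
$$\lambda(z)-b^+(z)=m^-(z)-1\ge g^+(u)-1\ge b^-(u).$$
Since $\lambda(V_2)=\ell-b_2$, summing over the tails $z$ yields
\begin{equation}\label{star}
\ell\ge \alpha+\max_{u\in V_0}b^-(u)^2.
\end{equation}
Thus $\alpha+\beta\le 2\ell$, and (\ref{B}) shows that $b_0>0$.

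Let $H$ be the bipartite graph formed by the bad arcs of type $0$, and let $\Delta$ be its maximum degree. By (\ref{table}), $\lambda(V_1\cup V_5)\le 2a+2\ell$. So, by (\ref{heavy}), $H$ has no three disjoint edges. By K\H onig's theorem, two points meet all its edges. Hence
\begin{equation}\label{konig}
b_0\le 2\Delta.
\end{equation}

Let $c\to s$ be an edge of $H$. Let $S'$ be the set of neighbours of $c$ in $H$, and $C'$ the set of neighbours of $s$ in $H$. Put $j=|S'|$, $k=|C'|$ and
$$\theta=\sum_{u\in V_0}\min\{b^+(u),b^-(u)\}.$$
We claim that
\begin{equation}\label{double}
j^2+k^2-1+\theta\le \ell_0+\delta(C'\cup S').
\end{equation}
To see this, we select some gaps at each $u\in V_0$. If $u\to c$ is an arc, select the $j$ gaps $(s',u)$ with $s'\in S'$. If $s\to u$ is an arc, select the $k$ gaps $(u,c')$ with $c'\in C'$. These two possibilities exclude each other. If neither holds, select the gap $(u,c)$. By Lemma \ref{lem3}(a), $g^-(c)\ge j$ and $g^+(s)\ge k$. So at least
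$$a+1+j(j-1)+k(k-1)$$
gaps are selected.

Each selected gap at $u$ lies in a mixed triple, in which $u$ belongs to the base or is the centre. The selected gaps at $u$ all have the same direction. So the number of them with $u$ in the base is at most $\delta(u)-b^-(u)$ if they start at $u$, and at most $\delta(u)-b^+(u)$ if they end at $u$. By (\ref{table}), this accounts for at most $a+\ell_0-\theta$ gaps in all.

A point $c'\in C'$ lies in exactly $\delta(c')+1-b^+(c')$ bases of type $0$. Here $b^+(c')\ge1$ and $b^+(c)=j$. So at most $\delta(C')+1-j$ selected gaps $(u,c')$ have $u$ as the centre. Likewise, at most $\delta(S')+1-k$ selected gaps $(s',u)$ have $u$ as the centre. Comparing the lower and upper bounds proves (\ref{double}).

The same count shows that at most $2\ell_1$ points $u\in V_0$ have $\delta(u)=0$. Since $\delta(V_0)=a+\ell_0$, it follows that $\delta(u)=O(\sqrt n)$ for all $u\in V_0$. By (\ref{heavy}), a point $u\in V_0$ which lies on a bad arc therefore has $v(u)\ge a'-O(\sqrt n)$. By (\ref{table}), there is at most one such point. Together with (\ref{star}), this gives
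\begin{equation}\label{b1}
\ell\ge\alpha+b_1^2,\qquad \theta=\min\{b_1,b_5\}.
\end{equation}
Similarly, (\ref{table}) and (\ref{heavy}) show that all bad arcs of type $2$ have the same head $c^*\in V_1$. Each of their $b_2$ tails $y\in V_3$ satisfies
$$\lambda(y)=m^-(y)+b^+(y)\ge g^+(c^*)+1\ge b_2+1.$$
Since $\lambda(V_3)=\ell$, we obtain
\begin{equation}\label{b2}
\ell\ge b_2(b_2+1).
\end{equation}

We deduce that
\begin{equation}\label{alt}
\ell\ge2\alpha,\qquad\text{or}\qquad b_1=b_2=1\ \text{ and }\ \ell=3.
\end{equation}
Indeed, if $b_2>b_1$, then $b_2(b_2+1)\ge 4b_2-2\ge 2\alpha$, and (\ref{b2}) applies. If $b_2\le b_1$, then $b_1^2\ge\alpha$ unless $b_1=b_2=1$, and (\ref{b1}) applies. The proof of (\ref{alt}) does not depend on which of $\alpha,\beta$ is larger. So by reflection, (\ref{alt}) also holds with $\beta,b_5,b_4$ in place of $\alpha,b_1,b_2$.

The right side of (\ref{double}) is at most $\ell_0+2\ell_1\le 2\ell$. Hence $\Delta^2\le 2\ell$. By (\ref{B}) and (\ref{konig}), $2\ell+1\le 2\Delta+2\alpha$, so that $\Delta\ge \ell+1-\alpha$. If $\ell\ge 2\alpha$, this gives $(\ell/2+1)^2\le\Delta^2\le 2\ell$, which forces $\ell=2$. In view of (\ref{alt}), we are left with
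$$(\ell,\alpha,\Delta)=(2,1,2)\quad\text{or}\quad(3,2,2).$$
In both cases $b_0\ge 2\ell+1-2\alpha=3$.

No edge of $H$ has two ends of degree $2$, since (\ref{double}) would then give $7\le 2\ell$. So $H$ consists of two disjoint stars, with $2$ and $b_0-2$ edges. Apply (\ref{double}) to an edge of each star and add. The two sets $C'\cup S'$ are disjoint, and $\delta(V_1\cup V_5)=2\ell_1$. Thus
$$4+(b_0-2)^2+2\theta\le 2\ell_0+2\ell_1=2\ell.$$
Therefore $\ell=3$, $b_0=3$ and $\theta=0$. Now (\ref{B}) gives $\alpha=\beta=2$. By (\ref{alt}) and its reflection, $b_1=b_5=1$. Then $\theta=1$ by (\ref{b1}), a contradiction. So Case 2 does not occur, and Theorem \ref{thm2} is proved. \qed

\section{Proofs of Theorem \ref{thm1} and Corollary \ref{cor1}}

Let $n$ be sufficiently large. Write a size as $t=\lceil n^2/2\rceil+k$, and put
$$e=n^2-t=\lfloor n^2/2\rfloor-k.$$
The numbers $\lfloor n^2/2\rfloor$ and $\lfloor (n-1)^2/2\rfloor$ are even, and their difference is $2\lfloor n/2\rfloor$. Hence $k$ is odd and at most $n-1$ if and only if $e$ is odd and greater than $(n-1)^2/2$.

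Suppose that $t\in ML(n)$. By Lemma \ref{lem1}, $0\le e\le n^2/2$. The leave has $3e$ arcs and splits into directed cycles, whose lengths are multiples of $3$. If $e=1$, it is a triangle, which is impossible. If $e>(n-1)^2/2$, we apply Theorem \ref{thm2}. When the leave is bipartite, all its cycles have even length, and so $e$ is even. Otherwise $e=\lfloor (n-1)^2/2\rfloor+2$, which is even too. Thus $t$ belongs to the set in Theorem \ref{thm1}.

Conversely, every element of that set lies in $ML(n)$ by Lemma \ref{lem4}. This proves Theorem \ref{thm1}. \qed

\begin{proof}[Proof of Corollary \ref{cor1}]
There are $\lfloor n^2/2\rfloor+1$ integers from $\lceil n^2/2\rceil$ to $n^2$. By Theorem \ref{thm1}, exactly $\lfloor n/2\rfloor+1$ of them are missing from $ML(n)$. The number that remain is $\lfloor n^2/2\rfloor-\lfloor n/2\rfloor=n(n-1)/2$.
\end{proof}

\section{Final Remarks}\label{final}

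Possibility (iii) of Case 1 does occur. Let $n\ge 28$, $a=\lceil n/2\rceil$ and $a'=\lfloor n/2\rfloor$. By Lemma \ref{lem4}, there is a maximal partial Latin square $A$ of order $a$ with two empty cells. Its leave is a directed hexagon. Taking alternate points of this hexagon, we get two sets $X$ and $Y$, each consisting of a row, a column and a symbol. Let $A'$ be a Latin square of order $a'$ on new points which has a transversal $T$. In $A\cup A'$, prolong every triple of $T$ by $X$ or by $Y$, using each of them at least once.

Colour the points of $A$ with $0$ and those of $A'$ with $1$. The bad arcs are those of the hexagon. Each of them meets both $X$ and $Y$, while every point of $A'$ has no neighbour in $X$ or no neighbour in $Y$. So there is no triangle, and the square is maximal. Its good arcs form a connected graph on all $3n$ points, and there is also a bad arc. Hence the leave is not bipartite. The number of empty cells is
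$$2aa'+2-2a'=\lfloor (n-1)^2/2\rfloor+2.$$
Together with Theorem \ref{thm2}, this shows that for all sufficiently large $n$, the least size of a maximal partial Latin square of order $n$ whose leave is not bipartite is exactly
$$\lceil n^2/2\rceil+2\lfloor n/2\rfloor-2.$$

\end{document}
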